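\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rot}{rot}
\newcommand{\rev}[1]{\overline{#1}}

\begin{document}

\title{A Short Proof of the Characterization of\\ Drawable Ortho-Radial Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An ortho-radial representation prescribes the angles of a drawing of a plane graph on a grid of concentric circles and spokes. Barth, Niedermann, Rutter and Wolf proved that such a representation can be drawn if and only if it has no strictly monotone cycle. Their proof makes all faces rectangular and then uses network flows. Chang later gave a proof based on a greedy algorithm.

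  We give a short, self-contained proof. We surround the graph by a circle and join to this circle every corner that can receive a vertical edge from it. Afterwards the labels along each face below the circle change sign exactly once. This shows at once that the circle can be moved further inwards, unless the outermost remaining cycle is strictly monotone. The argument needs no rectangulation, no flows and no biconnectivity. It also recovers the quadratic-time algorithms of Barth et al.
\end{abstract}

\section{Introduction}

An ortho-radial drawing routes the edges of a planar graph along concentric circles and along spokes that point away from their center. One may equally think of an orthogonal drawing on a standing cylinder. For orthogonal drawings in the plane, Tamassia~\cite{tamassia} showed that prescribed angles can be realized as soon as they have the correct sum at every vertex and in every face. His topology-shape-metrics framework rests on this fact, since it allows one to choose the angles first and the coordinates later.

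On the cylinder, correct angle sums do not suffice: a cycle around the cylinder cannot be a staircase that only descends. After results for paths, cycles and theta graphs~\cite{hht} and for rectangular drawings of cubic graphs~\cite{hhmt}, Barth, Niedermann, Rutter and Wolf~\cite{bnrw} identified the general obstruction. They assign integer labels to the edges of every cycle around the cylinder, and call the cycle \emph{strictly monotone} if it has non-zero labels and these all have the same sign. Their main theorem says that there is no other obstruction.

We know of two proofs. The original one~\cite{bnrw} treats rectangular faces by flows and reduces to this case by inserting one edge at a time. An inserted edge may create a strictly monotone cycle, and most of the work goes into showing, by comparing the labels of intersecting cycles, that some insertion is safe. Chang~\cite{chang} avoids rectangulation. He draws the horizontal segments greedily from the outside inwards, in the order of a \emph{good sequence}, and adds virtual vertical edges when necessary. If this process gets stuck, a separate analysis extracts a strictly monotone cycle. His argument treats biconnected simple graphs, reaches the general case by a further reduction, and builds on the theory of labels from~\cite{bnrw}. It yields an $O(n\log n)$-time algorithm.

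\paragraph{Contribution and Outline.}
We give a simpler proof of the theorem of Barth et al. Like Chang, we sweep from the outside inwards and add vertical edges; both ideas are his. The labels, and the two auxiliary cycles in the outer and the central face, come from~\cite{bnrw}. What is new is that we keep the sweep circle as a cycle $T$ of the graph and \emph{saturate} it. That is, we attach to $T$ every corner that can be attached, whether or not this seems useful. No such edge can do harm, because only cycles disjoint from $T$ matter. After saturation, the labels along every face below $T$ read
\[
  \text{positive},\ \dots,\ \text{positive},\ 0,\ \text{negative},\ \dots,\ \text{negative}.
\]
Given this pattern, the heart of the theorem takes two short cases (Section~\ref{sec:proof-prop}). The obstruction need not be searched for: it is the outermost cycle around the cylinder that avoids $T$. We never compare the labels of two intersecting cycles, and cut vertices and vertices of degree~1 need no special treatment. Apart from elementary plane topology, we use only the angle sum of polygons on the cylinder. In particular, we prove all facts about labels that we need.

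Sections~\ref{sec:prelim} and~\ref{sec:representations} contain the definitions and state the results. Section~\ref{sec:labelings} proves three lemmas on labels, and Section~\ref{sec:drawing} proves the characterization. Section~\ref{sec:testing} turns the proof into a quadratic-time algorithm.

\section{Preliminaries}\label{sec:prelim}

We consider plane graphs and allow loops and parallel edges. The edges of a walk are directed, a bar denotes reversal, and $+$ denotes concatenation. Paths and cycles are simple. A cycle is directed clockwise, so that its interior lies on its right. We write $C[e,e']$ for the part of a cycle $C$ that starts with the edge $e$ and ends with the edge $e'$. We use the following standard fact.

\begin{observation}\label{obs:separate}
  Any two distinct faces $f$ and $g$ of a plane graph are separated by a cycle whose edges are all incident to $f$.
\end{observation}

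Indeed, the edges that have $f$ on exactly one side form an edge-disjoint union of cycles. A curve from $f$ to $g$ crosses this union, and hence one of these cycles, an odd number of times.

\section{Ortho-Radial Drawings and Representations}\label{sec:representations}

In this paper a \emph{drawing} is a crossing-free ortho-radial drawing without bends. Thus each edge is either \emph{horizontal} (an arc of a circle around the origin) or \emph{vertical} (a segment of a spoke), and the origin is avoided. \emph{Up} means away from the origin and \emph{right} means clockwise. Real coordinates are harmless, as the finitely many circles and spokes in use can be respaced evenly.

Let $G$ be a connected plane graph with $n$ vertices and maximum degree at most~4, with an \emph{outer face} $f_o$ and a \emph{central face} $f_c$. As in~\cite{bnrw} we assume $f_c\ne f_o$; for the other case see Remark~\ref{rem:plane}. The remaining faces are \emph{regular}. A cycle is \emph{essential} if $f_c$ lies in its interior. We measure angles in units of $90^\circ$.

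\begin{definition}\label{def:rep}
  An \emph{ortho-radial representation} $\Gamma$ of $G$ assigns an angle $\alpha\in\{1,2,3,4\}$ to every corner such that
  \begin{enumerate}
  \item the angles at each vertex sum to $4$, and
  \item the sum $\rot(f)$ of $2-\alpha$ over the corners of a face $f$ is $4$ if $f$ is regular, and $0$ otherwise.
  \end{enumerate}
\end{definition}

A \emph{drawing of $\Gamma$} is a drawing of $G$ with the given embedding and angles in which $f_o$ is unbounded and $f_c$ contains the origin. Conversely, the angles of any drawing of a connected graph with $f_c\neq f_o$ satisfy Definition~\ref{def:rep}; this is the angle sum formula for polygons on the cylinder~\cite{hht}. We freely subdivide edges by vertices with two angles of size~$2$.

\subsection{Rotations and Directions}

Let $e,e'$ be consecutive edges of a walk. Let $\alpha$ be the angle on the left of the walk, measured clockwise from $\rev e$ to $e'$, with $\alpha=4$ if $e'=\rev e$. The \emph{turn} from $e$ to $e'$ is $\rot(e,e')=\alpha-2$. Thus a right turn counts $+1$ and a left turn counts $-1$. The \emph{rotation} $\rot(W)$ of a walk $W$ is the sum of its turns; for a closed walk we include the turn from the last edge to the first. Reversing a walk without U-turns negates its rotation. The boundary walk of a face $f$, traversed with $f$ on the left, has rotation $-\rot(f)$.

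\begin{observation}\label{obs:split}
  If a new path splits a face $f$ into faces $g$ and $h$, then $\rot(g)+\rot(h)=\rot(f)+4$. In particular, if $f$ and $g$ have rotation $4$, then so does $h$.
\end{observation}

This holds because each end of the path divides one angle into two, which adds $2$, while the two angles at an inner vertex of the path together contribute $0$.

\begin{lemma}\label{lem:cycle}
  Essential cycles have rotation $0$, and all other cycles have rotation $4$.
\end{lemma}

\begin{proof}
  Suppose that $p$ vertices, $q$ edges and $r$ faces lie strictly inside the cycle $C$. These faces have $2q+|C|$ corners, whose angles sum to $4p+2|C|-\rot(C)$. Hence their rotations sum to $4(q-p)+\rot(C)$, which equals $4(r-1)+\rot(C)$ by Euler's formula. By Definition~\ref{def:rep}, the same sum is $4(r-1)$ if $C$ is essential and $4r$ otherwise.
\end{proof}

Once one edge is declared to point right, every directed edge receives a \emph{direction} modulo~$4$, where $0,1,2,3$ stand for right, down, left, up. Reversing an edge adds $2$, and passing from $e$ to $e'$ adds $\rot(e,e')$. To see that this is consistent, propagate the directions along a spanning tree and apply Lemma~\ref{lem:cycle} to the fundamental cycles. At most one edge leaves a vertex in each direction, so we may speak of its \emph{right edge}, \emph{up edge}, and so on. A \emph{ring} is an essential cycle whose edges all point right. Distinct rings are disjoint.

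\subsection{Drawable Ortho-Radial Representations}

We call a representation \emph{capped} if its outer face is bounded by a cycle $T$ that makes no turns. We then let $T$ point right, so that it is a ring. All other edges that leave $T$ point down; we call them \emph{hanging edges}.

Let $C$ be an essential cycle disjoint from $T$. A \emph{link} to $C$ is a path $Q$ from $T$ to $C$ without inner vertices on $T$ or $C$. It starts with a hanging edge and arrives on the left side of $C$. For an edge $e$ of $C$, let $W$ be the walk that follows $Q$ and then follows $C$ until it has traversed $e$. The \emph{label} of $e$ is
\[
  \ell_C(e)=1+\rot(W).
\]
As $\rot(C)=0$, additional rounds on $C$ do not change this number, and Lemma~\ref{lem:link} below shows that it does not depend on $Q$. Modulo $4$, the label is the direction of $e$. The cycle $C$ is \emph{strictly monotone} if its labels are all $\ge0$ or all $\le0$, but not all $0$. A capped representation is \emph{valid} if no essential cycle disjoint from $T$ is strictly monotone.

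Now let $\Gamma$ be an arbitrary representation. It comes with a \emph{reference edge} $e^\star$, which lies on the essential cycle $C_o$ in the boundary of the outer face and is declared to point right. The \emph{cap} of $\Gamma$ is obtained by surrounding $G$ with a loop $T$ and joining $T$ to a new vertex on $e^\star$ by an edge perpendicular to both. The old outer face gains four right angles and becomes regular, so the cap is a capped representation. The labels of $\Gamma$ are those of its cap, and $\Gamma$ is \emph{valid} if its cap is valid.

These are the labels of Barth et al.~\cite{bnrw}. They define $\ell_C(e)$ as $\rot(e^\star+P+e)$ or as $\rot(\rev{e^\star}+P+e)+2$, according to the end of $e^\star$ at which $P$ starts, where $P$ is any path to the source of $e$ that stays out of the open interior of $C$. Our formula is the case in which $P$ follows a link and then $C$.

In a drawing, a \emph{top edge} of an essential cycle $C$ is a horizontal edge of $C$ on the outermost circle that $C$ meets. Top edges exist, and they are drawn pointing right because the exterior of $C$ lies on their left. The reference edge is \emph{outlying} if $\rot(C_o[e,e^\star])=0$ for a top edge $e$ of $C_o$. Since $\ell_{C_o}(e^\star)=0$, this means that $\ell_{C_o}(e)=0$. Following~\cite{bnrw}, we call $\Gamma$ \emph{drawable} if it has a drawing in which $e^\star$ is outlying. We prove the following two theorems.

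\begin{theorem}[Barth et al.~\cite{bnrw}]\label{thm:main}
  An ortho-radial representation is drawable if and only if it is valid.
\end{theorem}

\begin{theorem}[Barth et al.~\cite{bnrw}]\label{thm:algorithm}
  Given an ortho-radial representation, one can compute in $O(n^2)$ time either a strictly monotone cycle or a drawing in which the reference edge is outlying.
\end{theorem}

\section{Properties of Labelings}\label{sec:labelings}

We show that labels can be read off along any link, from a drawing, and along a face.

\begin{lemma}\label{lem:link}
  In a capped representation, any two links $Q$ and $Q'$ to an essential cycle $C$ define the same labels.
\end{lemma}

\begin{proof}
  Let $\ell$ and $\ell'$ be the labels defined by $Q$ and $Q'$. They differ by a constant.

  We may assume that $Q$ and $Q'$ are disjoint. To see this, put the origin into $f_c$ and pass to the preimage under the map $z\mapsto z^N$, where $N$ exceeds the number of vertices of $Q$. Each regular face lifts to $N$ copies of itself, while $f_c$ and $f_o$ lift to single faces of rotation $N\cdot0$. So the preimage is again a capped representation. The cycle $C$ lifts to a single essential cycle, on which the lifts of $Q$ and $Q'$ define the lifts of $\ell$ and $\ell'$. The $N$ lifts of $Q'$ are pairwise disjoint, so one of them avoids a given lift of $Q$.

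  Two disjoint links cut the annulus between $T$ and $C$ into two disks. One of them is bounded by the non-essential cycle $Z$ that follows $T$ from $Q$ to $Q'$, descends $Q'$, runs backwards along $C$, and ascends $\rev Q$. Let $c$ be the edge of $C$ that leaves the end of $Q$. Let $q$ be the last edge of $Q'$, and let $c^-$ and $c^+$ be the edges of $C$ that enter and leave the end of $Q'$. As $q$ arrives on the left side of $C$,
  \[
    \rot(q,\rev{c^-})=\rot(q,c^+)-\rot(c^-,c^+)+2 .
  \]
  Therefore the part of $Z$ from the first edge of $Q'$ to $\rev c$ has rotation $(\ell'(c)-1)+2$. The part $\rev c+\rev Q$ has rotation $-(\ell(c)-1)$, and $Z$ makes two right turns on $T$. By Lemma~\ref{lem:cycle} we get $4=\rot(Z)=4+\ell'(c)-\ell(c)$.
\end{proof}

In particular, adding edges to a capped representation does not change the labels of a cycle, since its old links remain available.

\begin{lemma}\label{lem:top}
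  In a drawing $\Delta$ of a representation $\Gamma$, all top edges of all essential cycles have the same label. If $\Delta$ extends to a drawing of the cap of $\Gamma$, this label is $0$.
\end{lemma}

\begin{proof}
  Draw a circle $T$ above $\Delta$. Join it to an inner point of $e^\star$ by a simple curve $\gamma$ in the outer face that consists of horizontal and vertical pieces and meets $T$ and $e^\star$ at right angles. We regard the bends of $\gamma$ as vertices. The result is the cap of $\Gamma$ with $\gamma$ in place of the hanging edge, so each label is increased by $\rot(\gamma)$.

  Let $e$ be a top edge of an essential cycle $C$. Draw a vertical segment from $T$ to an inner point of $e$, on a spoke that contains no vertex, and turn its ends and crossings into vertices. This is again a drawing, and hence defines a capped representation. The segment is a link to $C$ and gives $e$ the label $0$. By Lemma~\ref{lem:link}, the label of $e$ in $\Gamma$ is $-\rot(\gamma)$, whatever $C$ and $e$ are. If $\Delta$ extends to the cap, we can take the hanging edge as $\gamma$, and then $\rot(\gamma)=0$.
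\end{proof}

A capped representation is \emph{framed} if its central face is bounded by a ring $B$. Consider a framed representation with $T\ne B$. We always suppress vertices of degree~2 on $T$; they can be put back into any drawing. Let $u_1,\dots,u_k$ be the vertices of $T$ in order, with indices modulo $k$. Write $t_i=u_iu_{i+1}$ for the edges of $T$ and $a_i=u_iv_i$ for the hanging edges. The vertices $v_i$ are distinct and do not lie on $T$.

The face $f_i$ below $t_i$ is regular. Its boundary walk, with $f_i$ on the left, consists of $\rev{t_i}$ followed by a walk $W_i$ that begins with $a_i$ and ends with $\rev{a_{i+1}}$. We allow that $W_i$ visits $T$ in between and that several $f_i$ coincide. The \emph{face label} $\lambda_i(e)$ of a directed edge $e$ of $W_i$ is $1$ plus the rotation of $W_i$ up to $e$. Modulo $4$ it is the direction of $e$. The whole boundary walk has rotation $-4$ and turns left at both ends of $t_i$, so $\rot(W_i)=-2$. Since every turn is at least $-1$, we obtain:
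\begin{equation}\label{eq:walk}
  \text{along $W_i$, the face labels start at $1$, end at $-1$, and drop by at most $1$ in each step.}
\end{equation}
An \emph{opening} of $W_i$ is a corner between consecutive edges $e,e'$ of $W_i$ with $\lambda_i(e)\le0\le\lambda_i(e')$.

\begin{lemma}\label{lem:face}
  In a framed representation with $T\neq B$, the following statements hold.
  \begin{enumerate}
  \item[(i)] The vertex at an opening of $W_i$ is not on $T$ and has no up edge. Joining it through $f_i$ to a new vertex on $t_i$ by a hanging edge yields a framed representation.
  \item[(ii)] If an edge $e$ of $W_i$ is also an edge of an essential cycle $C$ disjoint from $T$, then $\ell_C(e)=\lambda_i(e)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The corner between $e$ and $e'$ spans the directions from $\lambda_i(e)-2$ clockwise to $\lambda_i(e')$. At an opening it therefore contains the direction $-1$, which is up, in its interior. So the vertex has no up edge. It is not on $T$, where the up direction lies in the outer face. Attach the new edge in this direction, and walk around the new face on the left of $a_i$. Starting with the value $2$ on $\rev{t_i}$ and adding up the turns, we see the values $1,\dots,\lambda_i(e)$ on $W_i$, then $-1$ on the new edge, and $-2$ on returning to $\rev{t_i}$. Hence this face has rotation $4$. By Observation~\ref{obs:split}, so does the other new face.

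  (ii) Insert into $f_i$ a path $R$ from a new vertex on $t_i$ to a new vertex on $e$, perpendicular to both edges. Choose the angles at its inner vertices so that $\rot(R)=\lambda_i(e)$. Around the new face on the left of $a_i$ we now see the values $2,1,\dots,\lambda_i(e)$, then $\lambda_i(e)-1,\dots,-1$ on $\rev R$, and finally $-2$. As in (i), the result is a framed representation. In it, $R$ is a link to $C$, and one turns left from $R$ onto $e$. Lemma~\ref{lem:link} gives $\ell_C(e)=1+\rot(R)-1=\lambda_i(e)$.
\end{proof}

\section{Drawing Valid Representations}\label{sec:drawing}

Section~\ref{sec:sweep} describes a procedure that draws every valid framed representation. It relies on one proposition, which we prove in Section~\ref{sec:proof-prop}. Theorem~\ref{thm:main} follows in Section~\ref{sec:proof-main}.

\subsection{Sweep Procedure}\label{sec:sweep}

We keep the notation of Lemma~\ref{lem:face}. The representation is \emph{saturated} if no $W_i$ has an opening. The face $f_i$ is a \emph{rectangle} if $W_i$ consists of just three edges: $a_i$, an edge $v_iv_{i+1}$ that points right, and $\rev{a_{i+1}}$. A \emph{free segment} is a run $v_i,v_{i+1},\dots,v_j$ of between $1$ and $k$ vertices such that $f_i,\dots,f_{j-1}$ are rectangles, $v_i$ has no left edge, and $v_j$ has no right edge.

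\begin{proposition}\label{prop:progress}
  In a valid, saturated, framed representation with $T\ne B$, there is a free segment, or all of $f_1,\dots,f_k$ are rectangles.
\end{proposition}

\begin{lemma}\label{lem:sweep}
  Every valid framed representation has a drawing.
\end{lemma}

\begin{proof}
  We use induction on the number of vertices not on $T$. If $T=B$, the graph is a single ring, which we draw as a circle. Otherwise we proceed in three steps.

  \emph{Step 1: Saturate.} As long as there is an opening, add a hanging edge by Lemma~\ref{lem:face}(i). Each addition gives an up edge to a vertex that had none, and it creates no vertex outside $T$. So the process ends. The cycles disjoint from $T$ and their labels do not change, so the representation stays valid.

  \emph{Step 2: Form a new ring.} Apply Proposition~\ref{prop:progress}. If all $f_l$ are rectangles, put $w_l=v_l$ for all $l$. Otherwise let $v_i,\dots,v_j$ be a free segment. Put $w_l=v_l$ for $l=i,\dots,j$, and subdivide every other hanging edge $a_l$ by a new vertex $w_l$. For each $l$ other than $i,\dots,j-1$, the vertex $w_l$ has no right edge and $w_{l+1}$ has no left edge. So we can insert a horizontal edge $w_lw_{l+1}$ that cuts a rectangle off the face below $t_l$. By Observation~\ref{obs:split}, this keeps the representation framed. In both cases $T'=w_1\dots w_k$ is a ring, and the faces between $T$ and $T'$ are $k$ rectangles.

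  \emph{Step 3: Remove the top layer.} Delete $T$ and the edges $u_lw_l$. This leaves a framed representation $\Gamma'$ with outer ring $T'$. It has fewer vertices outside its outer ring, since $T'$ contains at least one $v_l$ and all vertices added in Step~2. An essential cycle of $\Gamma'$ that is disjoint from $T'$ was present before Step~2. A link from $T'$ to it starts downwards at some $w_l$, and prepending $u_lw_l$ gives a link from $T$ with the same rotation. Thus its labels are unchanged, and $\Gamma'$ is valid.

  By induction $\Gamma'$ has a drawing. In it, $T'$ is a circle, and everything else lies below $T'$. Draw $T$ as a larger circle, with each $u_l$ vertically above $w_l$, and draw the edges $u_lw_l$. Erasing what was added in Steps~1 and~2 leaves the desired drawing.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:progress}}\label{sec:proof-prop}

By~\eqref{eq:walk}, the first non-positive face label on $W_l$ is $0$. As there is no opening, every non-positive face label is followed by a negative one. Hence
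\begin{equation}\label{eq:pattern}
  \text{$W_l$ has exactly one edge $b_l$ with face label $0$, with positive labels before it and negative ones after it.}
\end{equation}
If $v_l$ has a right edge, this is the second edge of $W_l$. It has face label $0$, so it is $b_l$. Likewise, if $v_{l+1}$ has a left edge, then $W_l$ traverses it as its last edge but one, with face label $0$, so it is $b_l$. Consequently,
\begin{equation}\label{eq:rectangle}
  \text{if $v_l$ has a right edge and $v_{l+1}$ has a left edge, then $f_l$ is a rectangle.}
\end{equation}

\emph{Case 1: Some $v_i$ has no left edge and some $v_j$ has no right edge.} Choose such a pair for which the run $v_i,\dots,v_j$ is shortest; possibly $i=j$. Then $v_i,\dots,v_{j-1}$ have right edges and $v_{i+1},\dots,v_j$ have left edges. By~\eqref{eq:rectangle}, the run is a free segment.

\emph{Case 2: Every $v_l$ has a right edge, or every $v_l$ has a left edge.} Delete the vertices of $T$. This merges the outer face with $f_1,\dots,f_k$ into a single face, and it leaves $B$ and the central face untouched. By Observation~\ref{obs:separate}, the merged face has an essential cycle $C$ on its boundary. Each edge $e$ of $C$ has some $f_l$ on its left. So $e$ occurs in $W_l$, and $\ell_C(e)=\lambda_l(e)$ by Lemma~\ref{lem:face}(ii). As $C$ avoids $T$, the edge $e$ is neither the first nor the last edge of $W_l$.

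Suppose that every $v_l$ has a right edge. Then $b_l$ is the second edge of $W_l$ for every $l$, so all labels of $C$ are $\le0$ by~\eqref{eq:pattern}. By validity they are all $0$. Thus $C$ is a ring and each of its edges is some $b_l$. In particular, $C$ contains one of $v_1,\dots,v_k$. Whenever $v_{l+1}$ lies on $C$, it has a left edge on $C$. Then $f_l$ is a rectangle by~\eqref{eq:rectangle}, and $v_l$ lies on $C$ as well. Going around, we find that all $f_l$ are rectangles.

If every $v_l$ has a left edge, the argument is symmetric. Now $b_l$ is the last edge but one of $W_l$, so all labels of $C$ are $\ge0$ and hence $0$, and we pass from $v_l$ to $v_{l+1}$ instead. \qed

\subsection{Proof of the Main Theorem}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $\Gamma$ has a drawing in which $e^\star$ is outlying. Then a top edge of $C_o$ has label $0$. By Lemma~\ref{lem:top}, so does every top edge of every essential cycle $C$. If all edges of $C$ are top edges, all its labels are $0$. Otherwise, consider a maximal run of top edges. The edge of $C$ before this run points up and has label $-1$, and the edge after it points down and has label $1$. In neither case is $C$ strictly monotone, so $\Gamma$ is valid.

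  Conversely, suppose that $\Gamma$ is valid, and pass to its cap. By Observation~\ref{obs:separate}, there is an essential cycle $C_c$ on the boundary of the central face. It is a cycle of $G$, so it is not strictly monotone. Since consecutive labels differ by at most $1$, it has an edge $e$ with label $0$. Place a loop $B$ around the origin inside the central face, and join it to a new vertex on $e$ by an edge perpendicular to both. The old central face gains four right angles and becomes regular, so we obtain a framed representation. Its only new cycle is $B$. A link to $C_c$, continued along $C_c$ to $e$ and down the new edge, gives $B$ the label $0+1-1=0$. Hence the framed representation is valid, and it has a drawing by Lemma~\ref{lem:sweep}. This drawing contains a drawing of $\Gamma$ that extends to the cap. By Lemma~\ref{lem:top} the top edges of $C_o$ have label $0$, that is, $e^\star$ is outlying.
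\end{proof}

\begin{remark}\label{rem:plane}
  The sweep also covers the case $f_c=f_o$, in which this face is required to have rotation $-4$. Attach $T$ to any edge of the outer face as in the construction of the cap. The face between $T$ and $G$ then has rotation $0$, and we declare it central. Now attach $B$ directly to $T$. The only essential cycles are $T$ and $B$, and $B$ has label $0$. So Lemma~\ref{lem:sweep} always yields a drawing, in accordance with Tamassia's theorem~\cite{tamassia}.
\end{remark}

\section{Validity Testing and Running Time}\label{sec:testing}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
  We run the construction of Section~\ref{sec:drawing} without knowing whether $\Gamma$ is valid. Validity is used only for the cycle $C_c$ and for the cycle $C$ in Case~2. Each time, we compute the labels of that cycle from one link in linear time. If it is strictly monotone, we report it. It is a cycle of $G$ with its original labels, because it differs from $B$ and all other added cycles meet the current ring $T$. If we never report a cycle, the construction ends with the required drawing.

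  The number of vertices outside $T$ never grows, so the current graph always has size $O(n)$, and there are $O(n)$ rounds. Step~1 adds $O(n)$ edges in all rounds together, because a vertex keeps its up edge until it lies on $T$. Steps~2 and~3 take linear time per round. So does the extension of the drawing, if we keep the spokes in a cyclic list and number them at the end.

  It remains to find an opening, or to see that there is none, in linear time. Traverse each face $f$ incident to $T$ once, and keep a running sum $r$ of the turns. If $f_i=f$, then $\lambda_i$ differs from $r$ by one constant before $\rev{t_i}$ and by another constant after it. For each integer $c$, record the first and the last corner $(e,e')$ with $r(e)\le c\le r(e')$. A corner qualifies for at most three values of $c$, so this takes time linear in the size of $f$. Two lookups then decide whether $W_i$ has an opening and, if so, provide one.
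\end{proof}

\section{Conclusion}

We have reproved the characterization of drawable ortho-radial representations by a single induction. Its only non-routine step is Proposition~\ref{prop:progress}, which follows from the sign pattern that saturation forces on the faces below the sweep circle. The proof recovers the quadratic running times of Barth et al.~\cite{bnrw}, but not the $O(n\log n)$ bound of Chang~\cite{chang}.

Each vertex receives at most one hanging edge during the whole sweep, and a round changes the faces only next to the outer ring. It is therefore natural to ask whether the sweep can be implemented in linear time. Another question is whether saturation helps on the torus, a case raised in~\cite{bnrw}, where there is no outer ring to start from.

\end{document}
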